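\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Comparable Dedekind-Finite Cardinals Without Arithmetic]
{Linearly Ordered Dedekind-Finite Cardinals\\
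That Do Not Form a Model of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dedekind-finite cardinals can be linearly ordered without
forming a model of arithmetic. If $\ZF$ is consistent, it has a model in
which the class $\Delta$ of these cardinals is linearly ordered, contains
infinite cardinals, and satisfies
\[
  x\in\omega\iff
  (\forall y\leq x)(\exists z\leq y)\;z^2\leq y<(z+1)^2 .
\]
Thus a bounded formula defines the finite cardinals, and even open induction
fails.

In Sageev's solution of Tarski's comparability problem, $\Delta$ is a
nonstandard model of arithmetic. We determine what has to be added to
comparability to obtain that conclusion. If $\Delta$ is linearly ordered,
then it satisfies every true universal sentence, and it is an elementary
extension of $\omega$ if and only if it has integer square roots. Both
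alternatives are consistent with $\Delta\neq\omega$, relative to $\ZF$ alone.

The two models come from one construction, applied to two profinite abelian
groups. Its main ingredient is a Ramsey-theoretic representation theorem for
Borel functions of closed subgroups, which converts inequalities between
numbers of fixed points into injections.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetic of the Dedekind-finite cardinals in set
theory without choice. A set is \emph{Dedekind-finite} if $\omega$ does not
inject into it. The class $\Delta$ of the cardinals of such sets is closed
under sums and products, has cancellative addition, and has $\omega$ as an
initial segment. When $\Delta\neq\omega$, it is therefore a natural candidate
for a nonstandard model of arithmetic. The first requirement on such a model
is the \emph{comparability principle}
\[
  \Comp:\qquad
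  a\leq b\ \text{ or }\ b\leq a\qquad\text{for all }a,b\in\Delta .
\]

Tarski asked whether $\Comp$ is compatible with $\Delta\neq\omega$. Sageev
\cite{Sageev} showed, using an inaccessible cardinal, that it is, and in his
model $\Delta$ is indeed a nonstandard model of arithmetic. This leaves the
following question, to which we know of no published answer.
\begin{quote}
\emph{If the Dedekind-finite cardinals are linearly ordered, must they form a
model of arithmetic?}
\end{quote}

Earlier work points towards a positive answer. Ellentuck \cite{E65,E70}
carried the theory of combinatorial functions of Myhill \cite{Myhill} and
Nerode \cite{Nerode} over from the isols to $\Delta$, assuming choice for
families of finite sets. Under that assumption every number-theoretic
function extends to $\Delta$, with values in the ring of differences.
Comparability then places the values of Skolem functions in $\Delta$ itself,
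and arithmetic follows. We regard this conditional result as known. Ellentuck
also developed a part of the theory with no choice at all \cite{E69}. The
issue is whether the choice assumption is needed for the passage from order to
arithmetic.

We show that it cannot be dropped, even if one asks only for induction on
quantifier-free formulas.

\medskip
\noindent
\textbf{Main Theorem (Corollary~\ref{cor:main}).}
\emph{If $\ZF$ is consistent, then so is $\ZF+\Comp+\Delta\neq\omega$ together
with the statement that, for every $x\in\Delta$,}
\begin{equation}\label{eq:cut}
  x\in\omega\iff
  (\forall y\leq x)(\exists z\leq y)\;z^2\leq y<(z+1)^2 .
\end{equation}
\emph{In particular, $\Comp$ does not imply that $\Delta$ satisfies open
induction.}
\medskip

The failure occurs at the lowest possible quantifier level, and square roots
detect every failure. By Theorem~\ref{thm:arithmetic}, $\Comp$ implies that
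$\Delta$ satisfies all true universal sentences, and under $\Comp$
\[
  \omega\prec\Delta
  \quad\Longleftrightarrow\quad
  \Delta\models\forall x\,\exists z\;\bigl(z^2\leq x<(z+1)^2\bigr).
\]
So open induction, Peano arithmetic and true arithmetic are equivalent
conditions on a linearly ordered $\Delta$. The same theorem derives them from
$\Comp$ and choice for \emph{countable} families of finite sets. A second model
shows that they can also hold when this choice principle fails.

There are two ingredients. The first is a permutation model built from a
profinite abelian group and a generic filter of infinite closed subgroups. A
Dedekind-finite set $X$ is measured by its Burnside marks, the numbers
$\mu_X(K)$ of points fixed by subgroups $K$. The Positive Representation
Theorem, Theorem~\ref{thm:positive}, says that every Borel function from
infinite closed subgroups to $\omega$ has the form
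\[
  \mu(K)=\sum_{H\geq K}w(H),\qquad w\geq0,
\]
below a suitable subgroup. Applied to $\mu_Y-\mu_X$, it compares $X$ and $Y$
orbit by orbit. Homogenizing counts along a tower of finite partitions, in
order to make injections between sets exist, is a technique used by Cintioli
\cite{Cintioli} for one-one degrees. There the counts at each level are bounded
and the pigeonhole principle suffices. Here we need the partition theorems of
Galvin and Prikry \cite{GP} and of Carlson \cite{Carlson}, and a thinning
argument modelled on the passage to barriers in the theory of Nash-Williams
\cite{NW}.

The second ingredient is an argument in $\ZF$ that attaches an ultrafilter to
each tuple from $\Delta$. It uses combinatorial functions and finite closure
arguments in the manner of Nerode and Ellentuck. The choice of group then
decides the outcome. For $\prod_p\Z/p$, the congruences satisfied by marks rule
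out square roots. For $(\Z/2)^\omega$, every Borel function is a mark function
below some subgroup, and square roots exist.

\section{Preliminaries}

We refer to Jech \cite{Jech} for cardinals without choice, for set theory with
atoms ($\ZFA$), and for permutation models. The language of arithmetic is
$\{0,1,+,\cdot,\leq\}$. Since $\Delta$ may be a proper class, assertions such
as $\omega\prec\Delta$ are read as schemes. We call $z$ a \emph{square root} of
$x$ if $z^2\leq x<(z+1)^2$. The following facts are classical.

\begin{lemma}[$\ZF$]\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta$ is closed downwards and under sums and products.
\item If $c\in\Delta$ and $a+c\leq b+c$, then $a\leq b$.
\item The finite injective sequences from a Dedekind-finite set form a
Dedekind-finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), iterate an injection
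$A\sqcup C\to B\sqcup C$ from a point of $A$. The trajectory has no
repetitions, so it cannot stay in $C$ forever, and it ends in $B$. Distinct
points of $A$ have disjoint trajectories. For (iii), concatenating an infinite
list of distinct injective sequences gives a sequence with infinite range.
\end{proof}

By (ii) and the Cantor--Bernstein theorem, $\Delta$ is the nonnegative cone of
a partially ordered ring $\Delta^*$ of formal differences. In $\Delta$, the
relation $a<b$ is equivalent to $a+1\leq b$. Thus $\Comp$ says that each
$u\in\Delta^*$ satisfies $u\geq0$ or $-u-1\geq0$.

To pass from $\ZFA$ to $\ZF$ we use a special case of Pincus's transfer theorem
for injectively boundable statements; see \cite{Pincus} or
\cite[Note~103]{HR}. A property $\Psi(X)$ is \emph{boundable} if it is provably
equivalent to its relativization to the iterated power set
$\mathcal P^\alpha(X)$, for a fixed absolutely definable ordinal $\alpha$. The
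value $\alpha=\omega+\omega$ will always suffice here.

\begin{theorem}[Pincus]\label{thm:pincus}
Let $\Phi$ be a finite conjunction of statements of the forms
\[
  \exists X\,\Psi(X)
  \qquad\text{and}\qquad
  \forall X\,\bigl(X\text{ is Dedekind-finite}\to\Psi(X)\bigr),
\]
with each $\Psi$ boundable. If $\Phi$ holds in a permutation model, then $\Phi$
is consistent with $\ZF$.
\end{theorem}

We now fix the groups, working with the axiom of choice. Let
\[
  G=\prod_{n\in\omega}\Z/p_n,
  \qquad
  N_n=\{g\in G:g(i)=0\text{ for all }i<n\}.
\]
In the \emph{coprime case}, $p_0<p_1<\cdots$ are the primes. In the
\emph{binary case}, $p_n=2$ for all $n$. For a closed subgroup $L\leq G$, let
$\cS(L)$ be the set of its infinite closed subgroups, and put $\cS=\cS(G)$. We
give $\cS$ the Polish topology generated by the maps $K\mapsto K+N_n$, each of
which has finite range.

In the coprime case, the Chinese remainder theorem shows that the closed
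subgroups are the groups
\[
  G_A=\{g\in G:g(n)=0\text{ for all }n\notin A\}\qquad(A\subseteq\omega).
\]
So $\cS$ is the space of infinite subsets of $\omega$. In the binary case,
$\cS$ consists of the closed infinite-dimensional subspaces of
$\mathbb F_2^\omega$. Each is isomorphic to $G$ and is the closed span of a
unique \emph{reduced basis} $e_0,e_1,\ldots$. This means that the first nonzero
coordinates of the $e_i$, called their \emph{pivots}, strictly increase, and
that each $e_i$ vanishes at the pivots of the others. The topology of $\cS$ is
that of pointwise convergence of reduced bases.

The next statement is the theorem of Galvin and Prikry \cite{GP} in the coprime
case. In the binary case it is the theorem of Carlson \cite{Carlson}; see also
\cite[Corollary~4.10]{Mijares}.

\begin{theorem}[Galvin--Prikry; Carlson]\label{thm:ramsey}
If $L\in\cS$ and $c$ is a Borel function on $\cS(L)$ with finite range, then
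$c$ is constant on $\cS(M)$ for some $M\in\cS(L)$.
\end{theorem}

\section{The subgroup homogenization construction}

This section treats both cases together and ends with a permutation model of
$\Comp$. We begin by adapting Theorem~\ref{thm:ramsey} so that it leaves a
prescribed finite quotient intact. It can then be applied infinitely often.

\begin{lemma}[Homogenization over a finite quotient]\label{lem:relative}
Let $L\in\cS$, let $n\in\omega$, and let $c$ be a Borel function on $\cS(L)$
with finite range. There is $L'\in\cS(L)$ with $L'+N_n=L+N_n$ such that, for
$K\in\cS(L')$, the value $c(K)$ depends only on $K+N_n$.
\end{lemma}

\begin{proof}
In the coprime case let $L=G_A$. For each $u\subseteq A\cap n$ in turn, apply
Theorem~\ref{thm:ramsey} to $B\mapsto c(G_{u\cup B})$. This gives an infinite
$B\subseteq A\setminus n$ homogeneous for all these functions. Take
$L'=G_{(A\cap n)\cup B}$.

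Consider the binary case. There are finitely many $V$ with
$N_n\leq V\leq L+N_n$, so it suffices to fix one and make $c$ constant on those
$K$ with $K+N_n=V$. Choose $v_0,\ldots,v_{r-1}\in L$ forming a basis of
$L+N_n$ modulo $N_n$, so that the first $m$ of them form a basis of $V$ modulo
$N_n$. For $E\in\cS(L\cap N_n)$ with reduced basis $(e_i)$, let $\Phi(E)$ be
the closed span of
\[
  v_0+e_0,\ \ldots,\ v_{m-1}+e_{m-1},\ e_m,\ e_{m+1},\ \ldots.
\]
The map $\Phi$ is continuous. Choose $E$ such that $c\circ\Phi$ is constant on
$\cS(E)$, and put
\[
  L'=\Phi(E)+\langle v_m,\ldots,v_{r-1}\rangle .
\]
Then $L'+N_n=L+N_n$.

Let $K\in\cS(L')$ satisfy $K+N_n=V$. Then $K\leq L'\cap V=\Phi(E)$. Hence
$K\cap N_n$ lies in the closed span $E_m$ of $e_m,e_{m+1},\ldots$. Let
$f_m,f_{m+1},\ldots$ be the reduced basis of $K\cap N_n$. For each $i<m$, the
group $K$ contains an element $v_i+f_i$ with $f_i\in e_i+E_m$. By adding an
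element of $K\cap N_n$, we may make $f_i$ vanish at the pivots of all $f_j$
with $j\geq m$. Now $f_0,f_1,\ldots$ is the reduced basis of some
$E'\in\cS(E)$, and $K=\Phi(E')$. Therefore $c(K)=c(\Phi(E))$.
\end{proof}

A count of fixed points is a sum of contributions indexed by stabilizers. We
give a name to decompositions of this kind.

\begin{definition}
Let $M\in\cS$ and $\mu:\cS(M)\to\Z$. A \emph{weight for $\mu$ on $M$} is a
function $w$ from the open subgroups of $M$ to $\omega$ such that
\begin{equation}\label{eq:weight}
  \mu(K)=\sum_{\substack{K\leq H\leq M\\ H\text{ open in }M}}w(H)
  \qquad(K\in\cS(M)).
\end{equation}
\end{definition}

The instances of \eqref{eq:weight} with $K$ open in $M$ determine integers
$w(H)$ by recursion on $[M:H]$. In particular a weight is unique if it exists.
The difficulty is to make these integers nonnegative.

\begin{theorem}[Positive Representation]\label{thm:positive}
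Let $L\in\cS$ and let $\mu:\cS(L)\to\omega$ be Borel. Then $\mu$ has a weight
$w$ on some $M\in\cS(L)$. In the binary case, we can also arrange that $[M:H]$
divides $w(H)$ for every open $H\leq M$.
\end{theorem}

\begin{proof}
Put $s_k=2^{k^2}$. If $K\leq G$ and the order of $K/(K\cap N_n)$ is a product of
$k$ primes, then this quotient has at most $s_k$ subgroups. Indeed, it is
either cyclic of squarefree order or isomorphic to $\mathbb F_2^k$.

\step{Step 1: gaps between the values.}
We construct groups $L=L_{-1}\geq L_0\geq L_1\geq\cdots$ in $\cS$, numbers
$0=n_0<n_1<\cdots$, and numbers $0=b_{-1}<b_0<b_1<\cdots$. Write
$Q_k=N_{n_k}$. We require that $L_k+Q_k=L_{k-1}+Q_k$, that
$[L_k:L_k\cap Q_k]$ be a product of $k$ primes, and that for all
$K,K'\in\cS(L_k)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu(K)\leq b_k$ or $\mu(K)>s_{k+1}b_k$;
\item if $K+Q_k=K'+Q_k$ and $\mu(K)\leq b_k$, then $\mu(K')=\mu(K)$;
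\item if $K+Q_k=K'+Q_k$, then $\mu(K')\equiv\mu(K)\pmod{2^{k+1}}$.
\end{enumerate}

Given $L_{k-1}$, $n_k$ and $b_{k-1}$, put
$\beta_i=(b_{k-1}+1)s_{k+1}^{\,i}$. Obtain $L_k$ by applying
Lemma~\ref{lem:relative} to $L_{k-1}$, $n_k$ and the function
\[
  K\longmapsto
  \bigl(\min\{\mu(K),\beta_{s_k+1}+1\},\ \mu(K)\bmod 2^{k+1}\bigr).
\]
On $\cS(L_k)$ the first coordinate takes at most $s_k$ values. Hence $\mu$
omits one of the $s_k+1$ intervals $(\beta_i,\beta_{i+1}]$ with $i\leq s_k$.
Let $b_k=\beta_i$ for such an $i$. Then (a)--(c) hold. Let $n_{k+1}$ be the
least $n>n_k$ with $L_k\cap N_n\neq L_k\cap Q_k$. Since $N_{n-1}/N_n$ has
prime order, $[L_k\cap Q_k:L_k\cap Q_{k+1}]$ is prime, and the recursion
continues.

Put $L_\infty=\bigcap_kL_k$. We have $L_j+Q_k=L_k+Q_k$ for all $j\geq k$, so
compactness gives $L_\infty+Q_k=L_k+Q_k$. Thus $L_\infty$ is infinite. For
$K\in\cS(L_\infty)$, let
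\[
  \ell(K)=\min\{k:\mu(K)\leq b_k\}.
\]

\step{Step 2: monotonicity of $\ell$.}
Call $K'\in\cS(L_\infty)$ \emph{minimal} if, with $\ell=\ell(K')$, every
$K\in\cS(K')$ with $\ell(K)\leq\ell$ satisfies $K+Q_\ell=K'+Q_\ell$.

Minimality is a clopen property. Indeed, as $K$ ranges over $\cS(K')$, the
group $K+Q_\ell$ ranges over all $V$ with $Q_\ell\leq V\leq K'+Q_\ell$, as one
sees by taking $K=K'\cap V$. By (b), the group $K+Q_\ell$ determines whether
$\ell(K)\leq\ell$. Also by (b), every $K''\in\cS(L_\infty)$ with
$K''+Q_\ell=K'+Q_\ell$ has $\ell(K'')=\ell$. Such a $K''$ is therefore minimal
exactly when $K'$ is.

Every member of $\cS(L_\infty)$ has a minimal subgroup $K'$: first minimize
$\ell=\ell(K')$, and then $[K'+Q_\ell:Q_\ell]$. So Theorem~\ref{thm:ramsey}
gives $M\in\cS(L_\infty)$ such that all members of $\cS(M)$ are minimal. For
$K\leq K'$ in $\cS(M)$ and $\ell=\ell(K)$, it follows, using (b), that
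\begin{equation}\label{eq:monotone}
  \ell(K')\leq\ell,
  \quad\text{with equality only if }K+Q_\ell=K'+Q_\ell .
\end{equation}

\step{Step 3: positivity.}
Put $M_k=M\cap Q_k$. Then $M_0=M$, the group $M/M_k$ has at most $s_k$
subgroups, and every open subgroup of $M$ contains some $M_k$. Define integers
$w(H)$ by the instances of \eqref{eq:weight} with $K$ open. For open
$H'\leq M$ and any $k$,
\begin{equation}\label{eq:difference}
  \mu(H')-\mu(H'+M_k)
  =\sum_{\substack{H'\leq H''\leq M\\ M_k\not\leq H''}}w(H'').
\end{equation}
We prove $w(H)\geq0$ by induction on $[M:H]$. First, $w(M)=\mu(M)\geq0$. Let
$H<M$ be open and put $\ell=\ell(H)$.

Suppose that $M_\ell\not\leq H$. By \eqref{eq:monotone}, every $H'\geq H$ has
$\mu(H')\leq b_\ell$. By (b), the left side of \eqref{eq:difference} vanishes
for all these $H'$ when $k=\ell$. Downward induction through the finitely many
$H'\geq H$ with $M_\ell\not\leq H'$ gives $w(H')=0$ for each of them. In
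particular $w(H)=0$.

Suppose that $M_\ell\leq H$, so that $\ell\geq1$. Distinct subgroups of $M$
containing $M_\ell$ have distinct sums with $Q_\ell$. By \eqref{eq:monotone},
every $H'>H$ therefore has $\ell(H')<\ell$. The induction hypothesis gives
\[
  0\leq w(H')\leq\mu(H')\leq b_{\ell-1}.
\]
There are at most $s_\ell$ such $H'$. On the other hand $\mu(H)>b_{\ell-1}$, so
(a) gives $\mu(H)>s_\ell b_{\ell-1}$. Hence $w(H)>0$.

Now let $K\in\cS(M)$ be arbitrary. For all $k\geq\ell(K)$, property (b) gives
\[
  \mu(K)=\mu(K+M_k)=\sum_{K+M_k\leq H\leq M}w(H).
\]
Letting $k\to\infty$ proves \eqref{eq:weight}.

\step{Step 4: divisibility in the binary case.}
Let $H<M$ be open, and choose $k$ with $M_k\not\leq H$ and $M_{k+1}\leq H$. By
(c), the left side of \eqref{eq:difference} is always divisible by $2^{k+1}$.
The downward induction of Step~3, read modulo $2^{k+1}$, shows that $2^{k+1}$
divides $w(H)$. Finally, $[M:H]$ divides $[M:M_{k+1}]$, which divides
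$2^{k+1}$.
\end{proof}

For the rest of this section we work in a model of $\ZFA$ with choice, the
continuum hypothesis, and a countably infinite set of atoms. The supports of
the permutation model must be generic enough for Theorem~\ref{thm:positive} to
apply to every pair of Dedekind-finite sets. Call $D\subseteq\cS(L)$
\emph{dense below $L$} if every member of $\cS(L)$ has a subgroup in $D$.

\begin{lemma}[Generic filter]\label{lem:filter}
There is $\cF\subseteq\cS$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G\in\cF$, and $\cF$ is closed under finite intersections and under
passing to open subgroups.
\item If $K_i\in\cF$ for $i\in\omega$, then there is $L\in\cF$ such that every
$L\cap K_i$ is open in $L$.
\item If $L\in\cF$ and $D\subseteq\cS(L)$ is projective and dense below $L$,
then $D\cap\cF\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
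Write $K\leq^*L$ if $K\cap L$ is open in $K$. This relation is transitive.
Every $\leq^*$-descending sequence $(K_i)_{i\in\omega}$ in $\cS$ has a lower
bound in $\cS$. To see this, choose $g_i\in K_0\cap\cdots\cap K_i\cap N_i$ of
prime order, and let $M$ be the closed subgroup generated by all $g_i$. It is
infinite, since it meets every $N_i$ nontrivially. The closed subgroup
generated by the $g_j$ with $j\geq i$ lies in $K_i$ and has finite index in
$M$. So $M\leq^*K_i$.

There are $\aleph_1$ pairs $(L,D)$ with $L\in\cS$ and $D$ projective and dense
below $L$. List them in order type $\omega_1$, each cofinally often. Build a
$\leq^*$-descending sequence $(M_\alpha)_{\alpha<\omega_1}$, starting with $G$
and taking lower bounds at limits. If the $\alpha$th pair is $(L,D)$ and
$M_\alpha\leq^*L$, choose $M_{\alpha+1}\in D$ inside $M_\alpha\cap L$.
Otherwise put $M_{\alpha+1}=M_\alpha$. Then
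$\cF=\{L\in\cS:(\exists\alpha)\,M_\alpha\leq^*L\}$ satisfies (i)--(iii).
\end{proof}

Index the atoms by the cosets of the open subgroups of $G$, and let $G$ act by
translation. A group $L\in\cF$ \emph{supports} $x$ if $gx=x$ for all $g\in L$.
As $G$ is abelian, $\cF$ generates a normal filter of subgroups. Let $\cN$ be
the resulting permutation model, consisting of the hereditarily supported
objects. For $X\in\cN$ and $K\in\cS$, put
\[
  \mu_X(K)=|\{x\in X:gx=x\text{ for all }g\in K\}|\in\omega\cup\{\infty\}.
\]
This number can only increase when $K$ decreases. A group supports a sequence
exactly when it supports each term. Hence
\begin{equation}\label{eq:DF}
  X\text{ is Dedekind-finite in }\cN
  \iff \mu_X(K)<\infty\text{ for all }K\in\cF .
\end{equation}

\begin{definition}
A support $L\in\cF$ of $X$ is \emph{good} if every element of $X$ has an open
stabilizer in $L$ and $\mu_X$ is finite on all of $\cS(L)$.
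\end{definition}

If $L$ is a good support of $X$, so is every smaller member of $\cF$. Moreover,
$\mu_X$ has a weight on $L$, namely the number $w_X(H)$ of elements of $X$ with
stabilizer $H$ in $L$. In particular $\mu_X$ is Borel on $\cS(L)$.

\begin{lemma}[Good supports]\label{lem:good}
Every Dedekind-finite set of $\cN$ has a good support.
\end{lemma}

\begin{proof}
Let $L_0$ support the Dedekind-finite set $X$. Since $G$ is abelian, a support
of $x\in X$ supports every point of the $L_0$-orbit of $x$. By \eqref{eq:DF},
all these orbits are finite.

Suppose first that $X$ is countable in the ground model. Apply
Lemma~\ref{lem:filter}(ii) to supports of its elements. This gives $L\in\cF$
below $L_0$ in which all their stabilizers are open, so that
$\mu_X:\cS(L)\to\omega\cup\{\infty\}$ is Borel. The set
\[
  \{M\in\cS(L):\mu_X(M)=\infty\text{ or }\mu_X\text{ is finite on }\cS(M)\}
\]
is projective and dense below $L$. It thus has a member $M\in\cF$. By
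\eqref{eq:DF} the first alternative fails, and $M$ is a good support.

It remains to show that $X$ cannot be uncountable in the ground model. If it
were, infinitely many $L_0$-orbits would have the same size $m$. The union $X'$
of a countably infinite family of them has a good support $L\leq L_0$, by the
preceding paragraph. List $X'$ without repetition, and let $H_i$ be the
stabilizer in $L$ of its $i$th point. Each $H_i$ is open of index at most $m$.

Starting from $I_0=\omega$, suppose that $i_0,\ldots,i_{j-1}$ and an infinite
set $I_j$ have been chosen. Take $m+1$ distinct elements of the infinite group
\[
  L\cap N_j\cap H_{i_0}\cap\cdots\cap H_{i_{j-1}} .
\]
For every $i$, two of them are congruent modulo $H_i$. So some nonzero
difference $g_j$ of two of them lies in $H_i$ for all $i$ in an infinite set
$I_{j+1}\subseteq I_j$. Choose a new index $i_j\in I_{j+1}$. The closed group
$K=\bigcap_jH_{i_j}$ contains every $g_j$ and is therefore infinite. But
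$\mu_{X'}(K)=\infty$, although $L$ is a good support of $X'$. This is a
contradiction.
\end{proof}

Marks respect disjoint unions and products. An injection supported by $M$ sends
$K$-fixed points to $K$-fixed points for every $K\leq M$. We will use these
observations in the following form, which covers strict inequalities because
$a<b$ means $a+1\leq b$.

\begin{remark}[Passing to marks]\label{rem:marks}
Suppose that Dedekind-finite cardinals $|X_1|,\ldots,|X_k|$ satisfy, in $\cN$,
finitely many inequalities between polynomials with coefficients in $\omega$.
Then there is $M\in\cF$ such that $\mu_{X_1}(K),\ldots,\mu_{X_k}(K)$ are finite
and satisfy the same inequalities for every $K\in\cS(M)$. We may take $M$ below
any given member of $\cF$.
\end{remark}

\begin{theorem}[Comparability]\label{thm:comp}
In both cases, $\cN$ satisfies $\Comp$ and contains an infinite Dedekind-finite
set that is a countable union of finite sets.
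\end{theorem}

\begin{proof}
The set of atoms indexed by $\bigcup_nG/N_n$ is infinite, and in $\cN$ it is a
countable union of finite sets. Each $K\in\cS$ lies in only finitely many
$N_n$, so this set is Dedekind-finite by \eqref{eq:DF}.

Let $X$ and $Y$ be Dedekind-finite, with common good support $L$. Let $D$ be
the set of $M\in\cS(L)$ on which $\mu_Y-\mu_X$ or $\mu_X-\mu_Y$ has a weight.
This set is projective. It is dense below $L$: first make the sign of the
difference constant by Theorem~\ref{thm:ramsey}, and then apply
Theorem~\ref{thm:positive}.

Choose $M\in D\cap\cF$, and suppose by symmetry that $\mu_Y-\mu_X$ has a weight
on $M$. By uniqueness, this weight is $w_Y-w_X$, with stabilizers computed in
$M$. So $w_X(H)\leq w_Y(H)$ for all open $H\leq M$. The points of $X$ with
stabilizer $H$ form $w_X(H)/[M:H]$ orbits, each isomorphic to $M/H$, and
likewise for $Y$. Thus there is an $M$-equivariant injection $X\to Y$. It is
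supported by $M$, and so belongs to $\cN$.
\end{proof}

\section{From comparability to arithmetic}

In this section we argue in $\ZF$ and determine what $\Comp$ needs in order to
yield arithmetic. The finite subsets of a Dedekind-finite set need not form a
Dedekind-finite set, so we first use only the combinatorial functions that are
built from injective sequences.

For $\bar x,\bar n\in\omega^k$, put
\[
  (\bar x)_{\bar n}=\prod_{i=1}^k x_i(x_i-1)\cdots(x_i-n_i+1),
  \qquad
  \bar x!=\prod_{i=1}^k x_i! .
\]
Then $(\bar x)_{\bar n}=0$ unless $\bar n\leq\bar x$ coordinatewise, and
$(\bar x)_{\bar x}=\bar x!$. Let $\cC_k$ be the set of functions
\[
  f(\bar x)=\sum_{\bar n\in\omega^k}c(\bar n)\,(\bar x)_{\bar n},
  \qquad c:\omega^k\to\Z .
\]
The coefficients are determined by $f$. Let $\cC_k^+$ consist of those $f$ with
$c\geq0$. For $f\in\cC_k^+$ and sets $\bar X=(X_1,\ldots,X_k)$, let $f[\bar X]$
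be the set of tuples $(j,s_1,\ldots,s_k)$ in which $s_i$ is a finite injective
sequence from $X_i$ and $j<c(|s_1|,\ldots,|s_k|)$.

If the $X_i$ have cardinals $a_i\in\Delta$, then $f[\bar X]$ is Dedekind-finite
by Lemma~\ref{lem:basic}. We denote its cardinal by $f(\bar a)$. For finite
$\bar a$ this is the usual value.

\begin{lemma}[Evaluation and approximation]\label{lem:eval}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cC_k$ is a ring containing $\Z[\bar x]$. For $\bar a\in\Delta^k$, the
map $f\mapsto f(\bar a)$ extends to a ring homomorphism $\cC_k\to\Delta^*$
sending $x_i$ to $a_i$. Dummy variables do not affect its values.
\item For every $h:\omega^k\to\Z$ there is $f\in\cC_k$ such that
$h(\bar x)\leq f(\bar x)<h(\bar x)+\bar x!$ for all $\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants, variables, dummy variables and sums are handled directly from the
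definition. For products, let $f,g\in\cC_k^+$ and take
$(j,\bar s)\in f[\bar X]$ and $(j',\bar t)\in g[\bar X]$. Let $u_i$ list the
entries of $s_i$ and then of $t_i$, with repetitions deleted. The pair is coded
by $\bar u$ and a pattern, which records $j$, $j'$ and the positions in $u_i$
of the entries of $s_i$ and $t_i$. For given lengths of the $u_i$, the possible
patterns form a finite, lexicographically ordered set independent of $\bar X$.
Hence there is $e\in\cC_k^+$ with $|f[\bar X]\times g[\bar X]|=|e[\bar X]|$ for
all $\bar X$. Finite sets show that $e=fg$. Passing to differences proves (i).

For (ii), define $c(\bar x)$ by recursion on $x_1+\cdots+x_k$. The value
$f(\bar x)$ is $c(\bar x)\,\bar x!$ plus a number already determined, so
exactly one choice of $c(\bar x)$ works.
\end{proof}

Under $\Comp$, the signs of these values fit together into an ultrafilter.
Write $\{f\geq0\}$ for $\{\bar x\in\omega^k:f(\bar x)\geq0\}$.

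\begin{lemma}[The ultrafilter of a tuple]\label{lem:type}
Assume $\Comp$. For each $\bar a\in\Delta^k$ there is a unique ultrafilter
$U_{\bar a}$ on $\omega^k$ such that
\[
  f(\bar a)\geq0\iff\{f\geq0\}\in U_{\bar a}\qquad(f\in\cC_k).
\]
For $b\in\Delta$, we have $S\in U_{\bar a}$ if and only if
$S\times\omega\in U_{\bar ab}$.
\end{lemma}

\begin{proof}
Let $U_{\bar a}$ consist of the sets $\{f\geq0\}$ with $f(\bar a)\geq0$. We
check the finite intersection property. Suppose that $f_l(\bar a)\geq0$ for
$l<r$, and write $f_l=f_l^+-f_l^-$ with $f_l^\pm\in\cC_k^+$. Fix sets $\bar X$
of cardinals $\bar a$ and injections
$\iota_l:f_l^-[\bar X]\to f_l^+[\bar X]$.

Define finite sets $C_i^t\subseteq X_i$, starting with $C_i^0=\varnothing$. To
obtain $C_i^{t+1}$, add to $C_i^t$ the entries of the $i$th sequence of
$\iota_l(e)$, for all $l<r$ and $e\in f_l^-[\bar C^t]$. Enumerations of the
sets $C_i^t$ order these finitely many $e$ lexicographically. They therefore
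extend canonically to enumerations of the sets $C_i^{t+1}$. So
$C_i=\bigcup_tC_i^t$ is countable, and hence finite. Each $\iota_l$ maps
$f_l^-[\bar C]$ into $f_l^+[\bar C]$. Thus $(|C_1|,\ldots,|C_k|)$ lies in every
set $\{f_l\geq0\}$.

Every $S\subseteq\omega^k$ has the form $\{f\geq0\}$: apply
Lemma~\ref{lem:eval}(ii) to the function equal to $0$ on $S$ and to $-\bar x!$
elsewhere. The complement of $S$ is then $\{-f-1\geq0\}$. By $\Comp$, either
$f(\bar a)\geq0$ or $-f(\bar a)-1\geq0$. Together with the finite intersection
property, this shows that $U_{\bar a}$ is an ultrafilter satisfying the stated
equivalence, and that it is unique. The last assertion follows by adding a
dummy variable to $f$.
\end{proof}

This gives a {\L}o\'s theorem for quantifier-free formulas. To handle
quantifiers we must evaluate arbitrary Skolem functions, and
Lemma~\ref{lem:eval}(ii) reduces that task to a single rounding operation.

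\begin{theorem}[Comparability-to-Arithmetic]\label{thm:arithmetic}
Assume $\ZF+\Comp$. Then every universal sentence true in $\omega$ is true in
$\Delta$. Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every element of $\Delta$ has a square root in $\Delta$;
\item for all $a,d\in\Delta$ with $d\geq1$, some $q\in\Delta$ satisfies
$qd\leq a<(q+1)d$;
\item $\Delta$ satisfies induction for quantifier-free formulas;
\item $\omega\prec\Delta$.
\end{enumerate}
They all hold if every countable union of finite sets is countable.
\end{theorem}

\begin{proof}
For a formula $\varphi$ of arithmetic, consider the assertion that, for all
$\bar a\in\Delta^k$,
\begin{equation}\label{eq:los}
  \Delta\models\varphi(\bar a)
  \iff
  \{\bar x:\omega\models\varphi(\bar x)\}\in U_{\bar a}.
\end{equation}
By Lemma~\ref{lem:type}, it holds for atomic formulas and is preserved by
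Boolean connectives. This proves the statement about universal sentences.

Clearly (iv) implies (ii) and (iii). Also (iii) implies (i), because the
formula $z^2\leq a$ holds at $z=0$ and fails at $z=a+1$. It remains to derive
(iv) from (i), from (ii), and from the countable union hypothesis.

\step{Step 1: reduction to graphs of functions.}
It suffices to prove the following.
\begin{equation}\label{eq:graph}
  \parbox{0.78\textwidth}{For all $\bar a\in\Delta^k$ and
  $h:\omega^k\to\omega$, there is $b\in\Delta$ such that the graph of $h$
  belongs to $U_{\bar ab}$.}
\end{equation}
Indeed, suppose that \eqref{eq:los} holds for $\psi(\bar x,y)$, and let
$\varphi$ be $\exists y\,\psi$. The forward implication for $\varphi$ follows
from the last assertion of Lemma~\ref{lem:type}. For the converse, let
$h(\bar x)$ be the least witness in $\omega$, or $0$ if there is none, and take
$b$ as in \eqref{eq:graph}. If the set defined by $\varphi$ belongs to
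$U_{\bar a}$, then the set defined by $\psi$ belongs to $U_{\bar ab}$, so $b$
is a witness in $\Delta$. Thus \eqref{eq:los} holds for every formula. For
$\bar a\in\omega^k$ the ultrafilter $U_{\bar a}$ is principal at $\bar a$,
which gives (iv).

Fix $\bar a$ and $h$. By Lemma~\ref{lem:eval}(ii), also fix $g\in\cC_k$ with
$g(\bar x)\geq\bar x!$ for all $\bar x$. Then $g(\bar a)\geq1$.

\step{Step 2: square roots.}
Assume (i). Lemma~\ref{lem:eval}(ii) gives $f\in\cC_k$ with
\[
  (h+g)^2\leq f<(h+g+1)^2 .
\]
By Lemma~\ref{lem:type}, $f(\bar a)\geq g(\bar a)^2$. So the square root of
$f(\bar a)$ has the form $b+g(\bar a)$ with $b\in\Delta$. The inequalities
\[
  (y+g(\bar x))^2\leq f(\bar x)<(y+g(\bar x)+1)^2
\]
between members of $\cC_{k+1}$ hold at $\bar ab$. On $\omega^{k+1}$ they define
the graph of $h$. This proves \eqref{eq:graph}.

\step{Step 3: division.}
Assume (ii). Choose $f\in\cC_k$ with $hg\leq f<(h+1)g$. Then $f(\bar a)\geq0$,
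and there is $b\in\Delta$ with
$b\,g(\bar a)\leq f(\bar a)<(b+1)g(\bar a)$. Again the corresponding
inequalities define the graph of $h$.

\step{Step 4: countable unions of finite sets.}
Assume that all such unions are countable. Expand $h$ in its Newton series
\[
  h(\bar x)=\sum_{\bar n}\bigl(e^+(\bar n)-e^-(\bar n)\bigr)
  \prod_i\binom{x_i}{n_i},
  \qquad e^\pm:\omega^k\to\omega .
\]
Let $E^\pm[\bar X]$ be the set of tuples $(j,u_1,\ldots,u_k)$ with
$u_i\subseteq X_i$ finite and $j<e^\pm(|u_1|,\ldots,|u_k|)$. Take $\bar X$ of
cardinals $\bar a$. By hypothesis, a sequence of finite subsets of $X_i$ has
finite union, so both sets $E^\pm[\bar X]$ are Dedekind-finite. By $\Comp$, for
one choice of signs there are a Dedekind-finite set $Y$ and a bijection
\[
  \pi:E^\mp[\bar X]\sqcup Y\longrightarrow E^\pm[\bar X].
\]
Put $b=|Y|$, and let $S=\{f\geq0\}$ be any member of $U_{\bar ab}$. Fix an
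injection $\iota:f^-[\bar X,Y]\to f^+[\bar X,Y]$.

Repeat the closure construction of Lemma~\ref{lem:type}, now closing under
$\pi$ and $\pi^{-1}$ as well as $\iota$. Each stage is finite. By hypothesis
the unions are countable, and hence finite. We obtain finite sets
$C_i\subseteq X_i$ and $C'\subseteq Y$ such that $\iota$ maps $f^-[\bar C,C']$
into $f^+[\bar C,C']$ and $\pi$ maps $E^\mp[\bar C]\sqcup C'$ onto
$E^\pm[\bar C]$. Their sizes $(\bar x,y)$ lie in $S$ and satisfy
$y=\pm h(\bar x)$. As $y$ and $h(\bar x)$ are nonnegative, $y=h(\bar x)$. So
the graph of $h$ meets every member of $U_{\bar ab}$, and therefore belongs to
it.
\end{proof}

\section{The definable cut}

We return to $\cN$, where the two choices of $G$ now lead to different
conclusions. In the coprime case, a group of order $p$ acting on a finite set
moves a multiple of $p$ points. This congruence is incompatible with taking
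square roots.

\begin{theorem}[Missing square roots]\label{thm:missing}
In the coprime case, $\cN$ satisfies the following: below every infinite
$x\in\Delta$ there is a cardinal with no square root.
\end{theorem}

\begin{proof}
Write $\mu_X(B)$ for $\mu_X(G_B)$. Let $X$ be infinite and Dedekind-finite,
with good support $G_{A_0}$, and put
\[
  h(n)=\mu_X(\{a\in A_0:a\geq n\}).
\]
Every point of $X$ has an open stabilizer in $G_{A_0}$, so $h(n)\to\infty$.

For $A=\{a_0<a_1<\cdots\}\subseteq A_0$, put $P_k=\prod_{j<k}p_{a_j}$. The
groups $G_A$ for which
\begin{equation}\label{eq:sparse}
  p_{a_k}\geq P_k
  \quad\text{and}\quad
  h(a_k)>2P_k^2
  \qquad(k\in\omega)
\end{equation}
form a Borel set. It is dense below $G_{A_0}$, because $P_k$ depends only on
$a_0,\ldots,a_{k-1}$. Fix such an $A$ with $G_A\in\cF$.

Let $T_k$ be the set of the $P_k$ atoms indexed by the cosets of
$G_{\omega\setminus\{a_0,\ldots,a_{k-1}\}}$, and put
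\[
  Y=\bigcup_{k\in\omega}T_k\times T_k .
\]
Let $B\subseteq A$ be infinite, with $\min B=a_k$. Then $G_B$ fixes $T_j$
pointwise for $j\leq k$ and has no fixed point in $T_j$ for $j>k$. Hence
\[
  \mu_Y(B)=y_k,\qquad\text{where }y_k=\sum_{j\leq k}P_j^2 .
\]
By \eqref{eq:DF}, $Y$ is Dedekind-finite. Since $P_{j+1}\geq2P_j$, we have
$y_k\leq2P_k^2$, and therefore
\[
  \mu_Y(B)\leq2P_k^2<h(a_k)\leq\mu_X(B).
\]
Remark~\ref{rem:marks} excludes $|X|\leq|Y|$. So $|Y|\leq|X|$ by
Theorem~\ref{thm:comp}.

For $k\geq1$, \eqref{eq:sparse} gives $P_k\geq P_{k-1}^2$, and hence
$y_{k-1}\leq2P_k$. Together with $y_0=P_0=1$, this shows that
\begin{equation}\label{eq:root}
  P_k^2\leq y_k<(P_k+1)^2\qquad(k\in\omega).
\end{equation}

Suppose that $|Z|$ is a square root of $|Y|$ in $\cN$. By
Remark~\ref{rem:marks} and \eqref{eq:root}, there is a good support $G_B$ of
$Z$, with $B\subseteq A$, such that
\[
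  \mu_Z(B')=P_j
  \qquad\text{whenever }B'\subseteq B\text{ is infinite and }\min B'=a_j .
\]
Let $a_k<a_l$ be the first two elements of $B$. Then
\[
  G_B=G_{\{a_k\}}\times G_{B\setminus\{a_k\}} .
\]
The second factor fixes exactly $P_l$ points of $Z$. The first factor has prime
order $p_{a_k}$, permutes these points, and fixes exactly $P_k$ of them. Thus
\[
  P_l\equiv P_k\pmod{p_{a_k}} .
\]
This is impossible, since $p_{a_k}$ divides $P_l$ and does not divide $P_k$.
\end{proof}

In the binary case, the divisibility clause of Theorem~\ref{thm:positive} lets
us build a set with prescribed marks.

\begin{theorem}[Existence of square roots]\label{thm:roots}
In the binary case, every Dedekind-finite cardinal of $\cN$ has a square root.
\end{theorem}

\begin{proof}
Let $X$ have good support $L$, and put $\mu=\lfloor\sqrt{\mu_X}\rfloor$ on
$\cS(L)$. By Theorem~\ref{thm:positive} and Lemma~\ref{lem:filter}(iii), $\mu$
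has a weight $w$ on some $M\in\cF$ below $L$, with $[M:H]$ dividing $w(H)$ for
all $H$.

For each open $H\leq M$, choose $n$ with $M\cap N_n\leq H$. An atom indexed by
a coset of $H+N_n$ has stabilizer $M\cap(H+N_n)=H$ in $M$. Take $w(H)/[M:H]$
copies of its $M$-orbit, and let $Z$ be the disjoint union of all these copies
as $H$ varies. Then $Z\in\cN$ and $\mu_Z=\mu$ on $\cS(M)$. In particular $Z$ is
Dedekind-finite.

Remark~\ref{rem:marks} excludes both $|X|<|Z|^2$ and $(|Z|+1)^2\leq|X|$. By
Theorem~\ref{thm:comp}, $|Z|$ is a square root of $|X|$.
\end{proof}

Only the transfer to $\ZF$ is left.

\begin{corollary}\label{cor:main}
If $\ZF$ is consistent, then $\ZF+\Comp+\Delta\neq\omega$ is consistent with
each of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The equivalence \eqref{eq:cut} holds for all $x\in\Delta$, and $\Delta$
satisfies neither open induction nor division with remainder.
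\item $\omega\prec\Delta$, and some countable union of finite sets is not
countable.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\ZF$ is consistent, so is the theory with atoms, choice and the continuum
hypothesis in which $\cN$ was constructed. By Theorem~\ref{thm:comp}, in both
cases $\cN$ satisfies these two statements:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item some infinite Dedekind-finite set is a countable union of finite sets;
\item any two subsets of a Dedekind-finite set have comparable cardinals.
\end{enumerate}
By Theorems~\ref{thm:missing} and~\ref{thm:roots}, it satisfies (3) in the
coprime case and (4) in the binary case:
\begin{enumerate}[label=\textup{(\arabic*)},start=3]
\item every infinite Dedekind-finite set has a subset $Y$ such that no
$Z\subseteq Y$ has $|Z|^2\leq|Y|<(|Z|+1)^2$;
\item every Dedekind-finite set $X$ has a subset $Z$ with
$|Z|^2\leq|X|<(|Z|+1)^2$.
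\end{enumerate}
Each statement has one of the forms in Theorem~\ref{thm:pincus}. Indeed, after
the initial quantifier over $X$, it quantifies only over subsets of, and maps
between, finite sums and products of $X$ and $\omega$. Hence (1), (2) and (3)
are jointly consistent with $\ZF$, and so are (1), (2) and (4).

Statement (1) gives $\Delta\neq\omega$, and (2), applied to disjoint unions,
gives $\Comp$. Since finite cardinals have square roots, (3) gives
\eqref{eq:cut}. A square root of $y$ is necessarily at most $y$, so (1) and (3)
refute condition (i) of Theorem~\ref{thm:arithmetic}. By that theorem, open
induction and division with remainder then fail. By the same theorem, (2) and
(4) give $\omega\prec\Delta$.
\end{proof}

\begin{remark}\label{rem:finite-division}
Division with remainder by a finite $m\geq1$ is still possible in the coprime
permutation model. Given $X$, choose a good support $M=G_A$ such that
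$\mu_X\bmod m$ is constant on $\cS(M)$ and no $p_a$ with $a\in A$ divides $m$.
By induction on the index, $m$ divides $w_X(H)$ for every proper open $H<M$.
Since $[M:H]$ is prime to $m$, the number of orbits of type $M/H$ is also
divisible by $m$. The remaining $\mu_X(M)$ points form a finite set.
\end{remark}

\section{Conclusion}

Comparability of the Dedekind-finite cardinals secures the universal theory of
the natural numbers, but not its $\forall\exists$ theory. A linearly ordered
$\Delta$ either is an elementary extension of $\omega$ or fails open induction.
Both possibilities occur with $\Delta\neq\omega$, and in the second $\omega$
can be definable by a bounded formula.

We do not know whether $\Comp$ implies that every Dedekind-finite cardinal is
even or odd. By Remark~\ref{rem:finite-division}, the coprime model does not
decide this. We also do not know whether, under $\Comp$, the failure of open
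induction always makes $\omega$ definable in $\Delta$.

\begin{thebibliography}{99}

\bibitem{Carlson}
T.~J. Carlson, \emph{An infinitary version of the Graham--Leeb--Rothschild
theorem}, J. Combin. Theory Ser. A \textbf{44} (1987), 22--33.

\bibitem{Cintioli}
P.~Cintioli, \emph{A bounded finite-one degree whose one-one degrees form
exactly a dense linear order}, arXiv preprint, 2026.

\bibitem{E65}
E.~Ellentuck, \emph{The universal properties of Dedekind finite cardinals},
Ann. of Math. (2) \textbf{82} (1965), 225--248.

\bibitem{E69}
E.~Ellentuck, \emph{A choice free theory of Dedekind cardinals}, J. Symbolic
Logic \textbf{34} (1969), 70--84.

\bibitem{E70}
E.~Ellentuck, \emph{Extension methods in cardinal arithmetic}, Trans. Amer.
Math. Soc. \textbf{149} (1970), 307--325.

\bibitem{GP}
F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic
Logic \textbf{38} (1973), 193--198.

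\bibitem{HR}
P.~Howard and J.~E. Rubin, \emph{Consequences of the Axiom of Choice}, Math.
Surveys Monogr., vol.~59, Amer. Math. Soc., 1998.

\bibitem{Jech}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Mijares}
J.~G. Mijares, \emph{On Galvin's lemma and Ramsey spaces}, arXiv:0911.3833.

\bibitem{Myhill}
J.~Myhill, \emph{Recursive equivalence types and combinatorial functions},
Bull. Amer. Math. Soc. \textbf{64} (1958), 373--376.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite
sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{Nerode}
A.~Nerode, \emph{Extensions to isols}, Ann. of Math. (2) \textbf{73} (1961),
362--403.

\bibitem{Pincus}
D.~Pincus, \emph{Zermelo--Fraenkel consistency results by Fraenkel--Mostowski
methods}, J. Symbolic Logic \textbf{37} (1972), 721--743.

\bibitem{Sageev}
G.~Sageev, \emph{A model of ZF + there exists an inaccessible, in which the
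Dedekind cardinals constitute a natural non-standard model of arithmetic}, Ann.
Math. Logic \textbf{21} (1981), 221--281.

\end{thebibliography}

\end{document}
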